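\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Sl}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[]{Stability Manifolds of Quivers via Noncrossing Chains \\ and Linear Stability}
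\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the space of Bridgeland stability conditions on the derived category of an arbitrary acyclic quiver, wild quivers included. Its points correspond bijectively to maximal chains of noncrossing partitions decorated with masses and phases. The resulting cells are unbounded versions of the simplices with which Defant, Sherman-Bennett, and Williams triangulate the permutahedron. The masses and average phases of the indecomposable projective modules turn out to be global coordinates, and we determine their range. A height function argument shows that this complex manifold is Stein, and that the same holds for every component of the stability manifold of every triangulated category.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Prelude}
We will use the combinatorics of a triangulation of the permutahedron to compute a space from homological algebra. We first describe the space and then the triangulation.

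\subsubsection{Stability manifolds of quivers}
A stability condition on a triangulated category singles out a class of \emph{stable} objects, each with a positive \emph{mass} and a real \emph{phase}, so that every object has a filtration by stable objects of weakly decreasing phases. Bridgeland \cite{Br} proved that stability conditions form a complex manifold. His theorem is local, and the whole manifold is seldom known.

Let $Q$ be an acyclic quiver with vertices $1,\ldots,n$, and let $\Lambda$ be its path algebra over an algebraically closed field $k$. Write $\Stab(Q)$ for the stability manifold of $D^b(\md\Lambda)$.

\begin{problem}\label{prob}
Compute $\Stab(Q)$ for every acyclic quiver $Q$. That is, list its points without repetition, and identify the space that they form.
\end{problem}

This problem has been attacked one family at a time since the work of Okada \cite{Okada} and Macr\`i \cite{Ma}. There are answers for quivers with two vertices \cite{BQS,DK2,Ma,Okada} and in types $A$ and $\widetilde A$ \cite{DK1,HKK}. In Dynkin type, every heart has finite length, and the space can be assembled by tilting \cite{QW}. For a wild quiver, by contrast, hearts need not have finite length and phases can be dense in an arc. To our knowledge, the problem was open for every connected wild quiver with at least three vertices.

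\subsubsection{Chains and simplices}\label{sec:SBDW}
Let $V=\RR^n$, and write $[M]\in V$ for the dimension vector of a module $M$. A \dfn{complete exceptional sequence} is a sequence $(F_1,\ldots,F_n)$ of indecomposable modules such that $\Hom(F_j,F_i)=0$ for $j>i$ and $\Ext^1(F_j,F_i)=0$ for $j\geq i$. The vectors $\beta_i=[F_i]$ are roots of the Weyl group $W$ of $Q$, and the corresponding reflections $t_1,\ldots,t_n$ multiply to a fixed Coxeter element $c$. This identifies complete exceptional sequences with maximal chains of $c$-noncrossing partitions \cite{IS}.

Suppose for the moment that $W$ is finite, and fix a point $y$ in the open fundamental chamber. Defant, Sherman-Bennett, and Williams \cite{DSW} call a chain \dfn{concordant} with $u\in W$ if the elements $u_i=ut_1\cdots t_i$ increase in Bruhat order. They prove that the simplices $\mathrm{conv}\{u_0y,\ldots,u_ny\}$ of concordant pairs triangulate the permutahedron (see also \cite{BDW}). Their proof uses a linear stability function to assign heights to the points $u_i^{-1}y$ for one choice of $y$, and then deforms $y$.

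Write $u_{i-1}^{-1}y-u_i^{-1}y=m_i\beta_i$. Concordancy says exactly that every $m_i$ is positive. The simplex with vertices $u_i^{-1}y$ joins $u^{-1}y$ to $u^{-1}y-\alpha$ and consists of the points $u^{-1}y-p$, where
\begin{equation}\label{eq:ap}
\alpha=\sum_{i=1}^n m_i\beta_i,\qquad p=\sum_{i=1}^n m_i\phi_i\beta_i,
\end{equation}
and $1\geq\phi_1\geq\cdots\geq\phi_n\geq0$. Our starting point is to read the $m_i$ as masses and the $\phi_i$ as phases, and then to drop the bounds $0$ and $1$.

\subsection{Classifying stability conditions using noncrossing chains}
Let $Q$ be arbitrary again.

\begin{definition}
A \dfn{weighted chain} is a complete exceptional sequence $(F_1,\ldots,F_n)$ together with positive numbers $m_1,\ldots,m_n$ and real numbers $\phi_1\geq\cdots\geq\phi_n$ such that $\Ext^1(F_i,F_j)=0$ whenever $\phi_i=\phi_j$. We identify weighted chains that have the same set of triples $(F_i,m_i,\phi_i)$.
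\end{definition}

The \dfn{dual objects} of the sequence are the unique $E_1,\ldots,E_n\in D^b(\md\Lambda)$ such that $\Hom(E_i,F_j[d])$ is $k$ when $i=j$ and $d=0$, and is zero otherwise.

\begin{theorem}\label{thm:classification}
Let $Q$ be an acyclic quiver. For each weighted chain, there is a unique stability condition in which every $E_i$ is stable with mass $m_i$ and phase $\phi_i$. This defines a bijection from the set of weighted chains to $\Stab(Q)$.
\end{theorem}

To recover the weighted chain from a stability condition, one reads off the stable factors of the single object $\Lambda$. To go the other way, we treat one convenient value of the parameters and then deform, a step that resembles the proof in \cite{DSW}. Their totally stable functions exist only in Dynkin type. What prevents our deformation from degenerating is an explicit inequality (Proposition~\ref{prop:support}), which also has the following consequence.

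\begin{corollary}\label{cor:support}
Every locally finite stability condition on $D^b(\md\Lambda)$, in the original sense of \cite{Br}, has the support property.
\end{corollary}

Without local finiteness, the support property can fail for wild quivers \cite{WZ}.

\subsection{Geometry of the stability manifold}

\subsubsection{Global coordinates}
Let $P_1,\ldots,P_n$ be the indecomposable projective modules. For $\sigma\in\Stab(Q)$, define $\Phi(\sigma)=(\alpha,p)\in V\times V$ by
\[\alpha_v=\sum_S m(S),\qquad p_v=\sum_S m(S)\phi(S).\]
Here $S$ runs over the stable factors of $P_v$, with multiplicity, and $m(S)$ and $\phi(S)$ are its mass and phase. Thus $\alpha_v$ is the mass of $P_v$, and $p_v/\alpha_v$ is its average phase. We will see that $\Phi$ is given by \eqref{eq:ap}.

For $x\in V$, let $\theta_x$ be the linear functional on $V$ with $\theta_x(P_v)=x_v$ for all $v$. Following King \cite{King}, call a module $M$ \dfn{$\alpha$-semistable} if $\theta_\alpha(M)=0$ and $\theta_\alpha(M')\geq0$ for all submodules $M'$. The \dfn{half-wall} of a nonzero module $M$ is
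\[H_M=\{(\alpha,p): M\text{ is $\alpha$-semistable and }\theta_p(M)\leq0\}.\]
Let
\[\Omega=(\RR_{>0}^n\times\RR^n)\setminus\overline{\textstyle\bigcup_{M\neq0}H_M}.\]

\begin{theorem}\label{thm:coordinates}
For every acyclic quiver $Q$, the map $\Phi$ is a homeomorphism from $\Stab(Q)$ onto $\Omega$.
\end{theorem}

Theorems~\ref{thm:classification} and~\ref{thm:coordinates} together solve Problem~\ref{prob}.

\begin{example}
Let $Q$ have type $A_2$, with $S_1=P_1\subset P_2$ and $S_2=P_2/P_1$. Put $x=\alpha_2/\alpha_1$ and $z=p_2/\alpha_2-p_1/\alpha_1$. The three chains contribute as follows.
\[\begin{array}{cccc}
(F_1,F_2)&(E_1,E_2)&\text{phases}&\text{image under }\Phi\\ \hline
(S_2,S_1)&(P_2,P_1)&\phi_1>\phi_2&z>0\\
(S_1,P_2)&(S_2[-1],P_2)&\phi_1\geq\phi_2&z\leq0,\ x<1\\
(P_2,S_2)&(S_1,S_2)&\phi_1\geq\phi_2&z\leq0,\ x>1
\end{array}\]
The three images partition the complement of the half-wall $H_{S_2}=\{x=1,\ z\leq 0\}$.
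\end{example}

\subsubsection{Concordancy}
Fix $\alpha\in\RR^n_{>0}$, and let $\Omega_\alpha=\{p:(\alpha,p)\in\Omega\}$. A \dfn{commutation class} is the underlying set $\{F_1,\ldots,F_n\}$ of a complete exceptional sequence. Call it \dfn{concordant} with $\alpha$ if $\alpha=\sum_i m_i[F_i]$ with all $m_i>0$. Its \dfn{cone} then consists of the points $\sum_i m_i\phi_i[F_i]$ such that $\phi_i\geq\phi_j$ whenever $\Hom(F_i,F_j)\neq0$ and $\phi_i>\phi_j$ whenever $\Ext^1(F_i,F_j)\neq0$. The next corollary describes how the simplices of Section~\ref{sec:SBDW} fit around their common edge $\alpha$, for finite and infinite $W$ alike.

\begin{corollary}\label{cor:fan}
The set $\Omega_\alpha$ is nonempty and convex, and it is the disjoint union of the cones of the commutation classes concordant with $\alpha$.
\end{corollary}

\subsubsection{The complex structure}
The map $\Phi$ is only a homeomorphism, so the complex structure needs a separate argument. This argument resembles \cite{DSW} only in treating a stability function as a height function. It does not involve quivers at all.

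\begin{theorem}\label{thm:Stein}
Let $\D$ be any triangulated category. Every connected component of the space of stability conditions on $\D$, with the support property for a fixed lattice of finite rank, is a Stein manifold.
\end{theorem}

In particular, holomorphic functions separate stability conditions, and each component of complex dimension $n$ has the homotopy type of a CW complex of dimension at most $n$.

\subsection{Past and present work}

\subsubsection{Exceptional collections}
The closest earlier result is due to Otani and Wu \cite{OW}. They prove that every point of $\Stab(Q)$ can be rotated to have a heart of finite length, generated by an exceptional collection, and they deduce that $\Stab(Q)$ is connected. Thus the charts introduced by Macr\`i \cite{Ma} cover $\Stab(Q)$. A point can lie in infinitely many of these charts, whereas Theorem~\ref{thm:classification} assigns one collection to each point. Theorem~\ref{thm:classification} also covers phases for which no shifts of the $E_i$ generate a heart of the stability condition, and there Macr\`i's construction does not apply. For Euclidean quivers, Qiu and Zhang \cite{QZ} describe the totally semistable part of $\Stab(Q)$.

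Halpern-Leistner and Robotis \cite{HLR} embed a general stability manifold in a product of spaces of measures by recording the masses and phases of Harder--Narasimhan factors. Theorem~\ref{thm:coordinates} says that, for a quiver, two moments of each of $n$ such measures suffice.

\subsubsection{Hereditary categories}
That a $t$-structure on a hereditary category gives rise to a chain of wide subcategories is a theme of Stanley and van Roosmalen \cite{SvR}. Buan, Reiten, and Thomas \cite{BRT} relate silting objects to chains of noncrossing partitions. Proposition~\ref{prop:factors} is a continuous relative of these results. The passage from King stability to tilted hearts in Section~\ref{sec:coordinates} follows \cite{BKT,Br2}.

\subsubsection{Attractor flows}
The proof of Theorem~\ref{thm:Stein} lowers the mass of an object until it decays and then passes to a factor. This is the mechanism of split attractor flows \cite{Denef,KS}. Gendron \cite{Gendron} applies a similar minimum principle to saddle connections. We do not know of an earlier statement of Theorem~\ref{thm:Stein}.

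\subsection{Outline}
Section~\ref{sec:prelim} gathers background. Section~\ref{sec:general} deals with arbitrary triangulated categories and proves Theorem~\ref{thm:Stein}. In Section~\ref{sec:classify}, we prove Theorem~\ref{thm:classification} and Corollary~\ref{cor:support}. In Section~\ref{sec:coordinates}, we prove Theorem~\ref{thm:coordinates} and Corollary~\ref{cor:fan}. Section~\ref{sec:future} lists two questions that we leave open.

\section{Preliminaries}\label{sec:prelim}

We write $\Hom^d(X,Y)=\Hom(X,Y[d])$ and $\Hom^\bullet=\bigoplus_d\Hom^d$. Angle brackets denote the triangulated subcategory generated by a set of objects. A \dfn{heart} is the heart of a bounded $t$-structure. Recall that two nested hearts in the same category are equal.

\subsection{Stability conditions}
Let $\D$ be a nonzero triangulated category with a surjection $K_0(\D)\to\ZZ^n$. Write $\|X\|$ for the Euclidean norm of the image of $X$, and give $\Hom(\ZZ^n,\CC)=\CC^n$ its Hermitian norm.

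A \dfn{prestability condition} $\sigma=(Z,\Sl)$ consists of a \dfn{central charge} $Z\in\Hom(\ZZ^n,\CC)$ and full additive subcategories $\Sl(\phi)$ of \dfn{semistable} objects of \dfn{phase} $\phi\in\RR$. These must satisfy the following conditions:
\begin{itemize}
\item $Z(X)\in\RR_{>0}\,e^{\ii\pi\phi}$ for all nonzero $X\in\Sl(\phi)$;
\item $\Sl(\phi+1)=\Sl(\phi)[1]$, and $\Hom(\Sl(\phi),\Sl(\psi))=0$ for $\phi>\psi$;
\item every object has a finite \dfn{Harder--Narasimhan filtration} whose factors are semistable of decreasing phases.
\end{itemize}
The \dfn{mass} of an object is the sum of $|Z|$ over these factors, and $\phi^+$ and $\phi^-$ denote their largest and smallest phases. For an interval $I$, let $\Sl(I)$ be the extension closure of the $\Sl(\phi)$ with $\phi\in I$. It is closed under direct summands. The category $\Sl(0,1]$ is a heart, and together with $Z$ it determines $\sigma$.

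Each $\Sl(\phi)$ is abelian, and its simple objects are called \dfn{stable}. Suppose each $\Sl(\phi)$ has finite length, as it does when $\sigma$ is locally finite. Then every object has a filtration whose factors are stable of weakly decreasing phases. These \dfn{stable factors} are unique up to order.

Set
\[C(\sigma)=\sup\{\|X\|/|Z(X)|:X\neq0\text{ is semistable}\}.\]
We call $\sigma$ a \dfn{stability condition} if it has the \dfn{support property} $C(\sigma)<\infty$. In this case, every nonzero semistable object has mass at least $1/C(\sigma)$, so each $\Sl(\phi)$ has finite length.

\begin{proposition}[{\cite[Theorem~1.2 and Proposition~8.1]{Br}, \cite[Theorem~1.2]{Bayer}}]\label{prop:Bridgeland}
Stability conditions form a Hausdorff complex manifold $\Stab(\D)$, and $\sigma\mapsto Z$ is a local biholomorphism. The mass of an object $X\neq0$ is continuous in $\sigma$, and $\phi^\pm(X)$ are continuous in $\sigma$, uniformly in $X$. The function $C$ is locally bounded, and the open ball of radius $1/C(\sigma)$ about $Z$ lifts to a neighborhood of $\sigma$.
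\end{proposition}

The last sentence is Bayer's theorem for the quadratic form $C(\sigma)^2|Z(\cdot)|^2-\|\cdot\|^2$. The next two lemmas are standard consequences.

\begin{lemma}\label{lem:open}
A given nonzero object is semistable on a closed subset of $\Stab(\D)$ and stable on an open subset.
\end{lemma}
\begin{proof}
The first subset is defined by $\phi^+=\phi^-$. For the second, let $X$ be $\sigma$-stable of phase $\phi$, and suppose $X$ is not $\sigma_\nu$-stable for a sequence $\sigma_\nu\to\sigma$. Cutting its filtration by $\sigma_\nu$-stable factors gives a triangle $A_\nu\to X\to B_\nu$ with $A_\nu,B_\nu\neq0$. The $\sigma$-phases of $A_\nu$ and $B_\nu$ tend to $\phi$, so their $\sigma$-masses are bounded. By the support property, the classes of their Harder--Narasimhan factors for $\sigma$ lie in a finite set. Hence $A_\nu,B_\nu\in\Sl(\phi)$ for large $\nu$, which contradicts the stability of $X$.
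\end{proof}

\begin{lemma}\label{lem:extend}
Let $(Z_t)_{0\leq t\leq t^*}$ be a path of central charges with a continuous lift $(\sigma_t)_{0\leq t<t^*}$. If $C(\sigma_t)$ stays bounded as $t\to t^*$, then the lift extends to $t^*$.
\end{lemma}
\begin{proof}
For $t$ close to $t^*$, the rest of the path lies in the open ball of radius $1/C(\sigma_t)$ about $Z_t$.
\end{proof}

\subsection{Exceptional sequences}
Now let $\D=D^b(\md\Lambda)$, with $K_0(\D)=\ZZ^n$. Since $\Lambda$ is hereditary, every object is the direct sum of its shifted cohomology modules. An \dfn{exceptional collection} is a sequence of objects $X_i$ with $\Hom^\bullet(X_i,X_i)=k$ and $\Hom^\bullet(X_j,X_i)=0$ for $j>i$. It is \dfn{full} if it generates $\D$. Complete exceptional sequences are precisely the full exceptional collections of modules \cite{CB}.

The relation between the $F_i$ and their dual objects is a bijection between full exceptional collections $(F_1,\ldots,F_n)$ and full exceptional collections $(E_n,\ldots,E_1)$ \cite{Bondal}. We have $\langle E_i,\ldots,E_n\rangle=\langle F_i,\ldots,F_n\rangle$. Every object $X$ has a \dfn{canonical filtration} $0=X_0\to X_1\to\cdots\to X_n=X$ whose $i$th factor is
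\begin{equation}\label{eq:canonical}
G_i=\bigoplus_d\Hom^d(X,F_i)^*\otimes E_i[d].
\end{equation}
If the $F_i$ are modules, then $G_i=E_i^{\oplus[F_i]_v}$ for $X=P_v$, and $G_i=E_i^{\oplus\dim F_i}$ for $X=\Lambda$.

\begin{lemma}[{\cite[Section~3]{Ma}}]\label{lem:heart}
Suppose $\Hom^{\leq0}$ vanishes between distinct members of an exceptional collection. Then their extension closure is a heart of finite length in the triangulated category that they generate, and they are its simple objects.
\end{lemma}

The next lemma explains the condition on equal phases in a weighted chain. Given a complete exceptional sequence, call an interval $I\subseteq\{1,\ldots,n\}$ \dfn{rigid} if $\Ext^1(F_i,F_j)=0$ for all $i,j\in I$.

\begin{lemma}\label{lem:rigid}
An interval $I$ is rigid if and only if $\Hom^{\leq0}(E_i,E_j)=0$ for all distinct $i,j\in I$.
\end{lemma}
\begin{proof}
Let $\mathcal C=\langle F_i:i\in I\rangle$ and $\mathcal B=\langle F_j:j>\max I\rangle$. For $i\in I$, there is a triangle $B_i\to E_i\to E_i'$ with $B_i\in\mathcal B$ and $E_i'\in\mathcal C$, and the $E_i'$ generate $\mathcal C$. We have $\Hom^\bullet(\mathcal B,\mathcal C)=0$ and $\Hom^\bullet(E_i,\mathcal B)=0$. Therefore, for $i,j\in I$,
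\[\Hom^\bullet(E_i',E_j')=\Hom^\bullet(E_i,E_j)\quad\text{and}\quad\Hom^\bullet(E_i',F_j)=\Hom^\bullet(E_i,F_j).\]

Suppose $I$ is rigid. Then $T=\bigoplus_{i\in I}F_i$ is a tilting object of $\mathcal C$, so $\mathrm{RHom}(-,T)$ is a fully faithful contravariant functor from $\mathcal C$ to the derived category of $\End(T)$. It sends the $E_i'$ to pairwise nonisomorphic one-dimensional modules. This gives the desired vanishing.

Conversely, suppose the vanishing holds. By Lemma~\ref{lem:heart}, the $E_i'$ generate a heart $\HH$ in $\mathcal C$. For $H\in\HH$ and $j\in I$, we have $\Hom^d(H,F_j)=0$ unless $d=0$. If the lowest nonzero $\HH$-cohomology of $F_i$ is $H$, in degree $d$, then there is a nonzero map $H[-d]\to F_i$, so $d=0$. Thus $F_i$ is an iterated extension of objects $H[-d]$ with $H\in\HH$ and $d\geq0$. None of these has a nonzero map to $F_j[1]$, so $\Ext^1(F_i,F_j)=0$.
\end{proof}

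\section{Results about Stability Manifolds}\label{sec:general}

In this section, $\D$ is an arbitrary nonzero triangulated category.

\subsection{Lowest objects}
Let $K$ be a compact space with a continuous map $x\mapsto\sigma_x=(Z_x,\Sl_x)$ to $\Stab(\D)$, and let $\rho\colon K\to\RR_{\geq0}$ be continuous. Consider pairs $(x,X)$ in which $X\neq0$ is $\sigma_x$-semistable. The \dfn{height} of such a pair is $|Z_x(X)|$. The pair is \dfn{low} if its height is at most $\rho(x)\|X\|$. By Lemma~\ref{lem:open}, the set $K_X=\{x:(x,X)\text{ is low}\}$ is compact.

\begin{lemma}\label{lem:low}
If a low pair exists, then there is an object $X$ such that $K_X\neq\emptyset$ and $X$ is $\sigma_x$-stable at every point $x$ that minimizes $|Z_x(X)|$ on $K_X$.
\end{lemma}
\begin{proof}
Since $C$ is bounded on $K$, all heights are at least some $\delta>0$. Let $h$ be the infimum of the heights of low pairs, and take $X$ from a low pair of height less than $h+\delta$. Let $x$ be a minimizer on $K_X$, and let $S_1,\ldots,S_l$ be the $\sigma_x$-stable factors of $X$. Then
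\[\sum_j|Z_x(S_j)|=|Z_x(X)|\leq\rho(x)\|X\|\leq\sum_j\rho(x)\|S_j\|,\]
so some pair $(x,S_j)$ is low. If $l\geq2$, then its height is at most $|Z_x(X)|-\delta<h$, which is impossible.
\end{proof}

\subsection{The distance to the boundary}
Let $d(\sigma)$ be the supremum of the radii of the open balls about $Z$ that lift to a neighborhood of $\sigma$.

\begin{proposition}\label{prop:distance}
We have $d(\sigma)=1/C(\sigma)$. In particular, $C$ is continuous.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:Bridgeland} gives $d(\sigma)\geq1/C(\sigma)$. For the reverse inequality, let $0<r<d(\sigma)$. Let $K$ be the lift of the closed ball of radius $r$ about $Z$, and put $\rho(x)=r-\|Z_x-Z\|$. It suffices to show that there is no low pair, since then $|Z(X)|>r\|X\|$ for all nonzero $\sigma$-semistable $X$.

Suppose there is a low pair. Take $X$ and a minimizer $x$ as in Lemma~\ref{lem:low}. Heights are positive, so $\rho(x)>0$. Choose $Z'\in\CC^n$ of norm $1$ with $Z'(X)=\|X\|Z_x(X)/|Z_x(X)|$. Replace $Z_x$ by $Z_x-tZ'$ for small $t>0$. Then $X$ remains stable, its height drops by $t\|X\|$, and $\rho$ drops by at most $t$. The new pair is therefore low, which contradicts the choice of $x$.

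Finally, $d$ is locally $1$-Lipschitz as a function of $Z$, so $C$ is continuous.
\end{proof}

\begin{proposition}\label{prop:psh}
The function $\log C$ is plurisubharmonic on $\Stab(\D)$.
\end{proposition}
\begin{proof}
Let $K\subset\CC$ be a closed disk, and let $x\mapsto\sigma_x$ be holomorphic near $K$. Let $f$ be a polynomial such that $\log C(\sigma_x)\leq\operatorname{Re}f(x)$ on $\partial K$. We must prove the same inequality on $K$. Multiply $Z_x$ by $e^{f(x)}$, and add $\operatorname{Im}f(x)/\pi$ to all phases. This gives a new holomorphic family with the same semistable objects, and it divides $C(\sigma_x)$ by $|e^{f(x)}|$. So we may assume that $f=0$.

Suppose $C(\sigma_x)>1$ for some $x\in K$. Then there is a low pair for some constant $\rho<1$, but there is none over $\partial K$. Take $X$ as in Lemma~\ref{lem:low}, and let $x$ be any minimizer. It is an interior point of $K$, and $X$ is stable near $x$. Hence any nearby point of no greater height belongs to $K_X$. It follows that $|Z_x(X)|$ has a nonzero local minimum at $x$. By the minimum modulus principle, $Z_x(X)$ is constant near $x$, so all nearby points are minimizers.

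The set of minimizers is thus nonempty, open, and closed in $K$. It must be all of $K$, which is impossible because it misses $\partial K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stein}]
Each component of $\Stab(\D)$ is an unramified domain over $\CC^n$. Oka's theorem \cite{Oka} (see also \cite[Chapter~2]{JP}) says that such a domain is Stein if $-\log d$ is plurisubharmonic. This hypothesis holds by Propositions~\ref{prop:distance} and~\ref{prop:psh}.
\end{proof}

\section{Classifying Stability Conditions}\label{sec:classify}

From now on, $\D=D^b(\md\Lambda)$. In the first two subsections, $\sigma=(Z,\Sl)$ is any prestability condition for which every $\Sl(\phi)$ has finite length. We say that $\sigma$ \dfn{realizes} a weighted chain if each $E_i$ is stable with mass $m_i$ and phase $\phi_i$.

\subsection{The stable factors of the path algebra}

\begin{lemma}\label{lem:orthogonal}
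If $S$ and $S'$ are stable factors of $\Lambda$ with $\phi(S)>\phi(S')$, then $\Hom^\bullet(S,S')=0$.
\end{lemma}
\begin{proof}
Choose a filtration $0=U_0\to U_1\to\cdots\to U_l=\Lambda$ with stable factors $S_1,\ldots,S_l$ of weakly decreasing phases. Form the triangles $U_j\to\Lambda\to N_j$. Then $N_j$ is an iterated extension of $S_{j+1},\ldots,S_l$.

We claim that each $N_j$ is a module. This is clear for $j=0$. For $j\geq1$, write $N_j=H^0(N_j)\oplus N'$. Since $\Hom(\Lambda,N')=0$, the object $N'$ is also a direct summand of $U_j[1]$. The phases of $N_j$ are at most $\phi(S_j)$, and those of $U_j[1]$ are at least $\phi(S_j)+1$. Hence $N'=0$.

For a module $M$ and $d\geq1$, both ends of the exact sequence
\[\Hom^d(\Lambda,M)\to\Hom^d(U_j,M)\to\Hom^{d+1}(N_j,M)\]
vanish, because $\Lambda$ is projective and hereditary. In particular, $\Hom^{\geq1}(U_j,N_{j'})=0$ for all $j$ and $j'$.

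Now let $S=S_a$ and $S'=S_b$, and let $j\in\{a-1,a\}$ and $j'\in\{b-1,b\}$. Every phase of $U_j$ exceeds every phase of $N_{j'}$, so $\Hom^{\leq0}(U_j,N_{j'})=0$ as well. The lemma follows from the triangles $U_{a-1}\to U_a\to S_a$ and $S_b\to N_{b-1}\to N_b$.
\end{proof}

\begin{proposition}\label{prop:factors}
There is exactly one weighted chain that $\sigma$ realizes. Its dual objects are the distinct stable factors of $\Lambda$.
\end{proposition}
\begin{proof}
Suppose $\sigma$ realizes a weighted chain. The canonical filtration of $\Lambda$ then shows that the $E_i$ are its stable factors. This proves uniqueness.

For existence, let $\mathcal S$ be the set of distinct stable factors of $\Lambda$. Each $P_v$ is an iterated extension of members of $\mathcal S$, so $\mathcal S$ generates $\D$. A stable object is indecomposable, so it has the form $M[d]$ for a module $M$. Partition $\mathcal S$ into \emph{layers} according to the phase and the integer $d$. Order the layers by decreasing phase and then by increasing $d$.

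If $M[d]$ and $M'[d']$ are stable of the same phase and $d<d'$, then $\Hom^e(M[d],M'[d'])$ vanishes for $e\leq0$ by stability and for $e\geq1$ because $\Lambda$ is hereditary. Together with Lemma~\ref{lem:orthogonal}, this shows that $\Hom^\bullet$ vanishes from each layer to every later one. So the layers generate the components of a semiorthogonal decomposition of $\D$. Since $\D$ is saturated, each component is admissible \cite{BK}.

Fix a layer, and shift it so that it consists of modules. These are pairwise $\Hom$-orthogonal and have endomorphism ring $k$. Hence they are the simple objects of their extension closure $\mathcal W$, which is an exact abelian subcategory of $\md\Lambda$ \cite{Ringel}. The corresponding component consists of the complexes with cohomology in $\mathcal W$. Let $L$ be the image of $\Lambda$ under the left adjoint of its inclusion.

For $M\in\mathcal W$, the space $\Hom^\bullet(L,M)=\Hom^\bullet(\Lambda,M)$ is $M$, placed in degree $0$. Taking $M$ to be a cohomology module of $L$ shows that $L\in\mathcal W$. It follows that $L$ is a projective generator of $\mathcal W$. Thus $\mathcal W$ is the module category of a finite-dimensional algebra, which is hereditary because $\Ext^1(M,-)$ is right exact on $\mathcal W$. The quiver of such an algebra has no oriented cycles. So the members of the layer have no self-extensions, and they can be ordered so that $\Ext^1$ vanishes from each one to every later one.

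We have now listed $\mathcal S$ as $E_1,\ldots,E_n$, with weakly decreasing phases, so that $(E_n,\ldots,E_1)$ is a full exceptional collection. Let $(F_1,\ldots,F_n)$ be the collection with these dual objects. Since $\Lambda$ is an iterated extension of the $E_i$, we have $H^d(F_j)=\Hom^d(\Lambda,F_j)=0$ for $d\neq0$. Hence each $F_j$ is a module. Finally, $\Hom^{\leq0}$ vanishes between distinct stable objects of equal phase. By Lemma~\ref{lem:rigid}, the indices of a given phase form a rigid interval.
\end{proof}

\begin{lemma}\label{lem:recognize}
Fix a weighted chain. If each $E_i$ is $\sigma$-semistable of phase $\phi_i$, then each $E_i$ is $\sigma$-stable.
\end{lemma}
\begin{proof}
By the canonical filtration, the stable factors of $\Lambda$ are those of the $E_i$. For $\psi\in\RR$, let $\HH_\psi$ be the extension closure of the $E_i$ of phase $\psi$, and let $\HH_\psi'$ be that of the stable factors of $\Lambda$ of phase $\psi$. Then $\HH_\psi\subseteq\HH_\psi'$.

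The families $\langle\HH_\psi\rangle$ and $\langle\HH'_\psi\rangle$ are both semiorthogonal decompositions of $\D$, ordered by $\psi$. The components of an object are unique, so $\langle\HH_\psi\rangle=\langle\HH'_\psi\rangle$. By Lemmas~\ref{lem:heart} and~\ref{lem:rigid} and Proposition~\ref{prop:factors}, both $\HH_\psi$ and $\HH'_\psi$ are hearts in this category. They are nested, so they are equal and have the same simple objects.
\end{proof}

\subsection{A support inequality}
The following estimate remains uniform when phases collide, provided they collide within a rigid interval.

\begin{proposition}\label{prop:support}
Suppose $\sigma$ realizes a weighted chain, and let $0<\delta\leq\frac12$. Suppose $\{1,\ldots,n\}$ is partitioned into rigid intervals so that $|\phi_i-\phi_j|\leq\frac12$ for $i,j$ in the same interval and $|\phi_i-\phi_j|\geq\delta$ for $i,j$ in different intervals. Then
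\[C(\sigma)\leq\frac{12n}{\sin\pi\delta}\,\max_i\frac{\|E_i\|}{m_i}.\]
\end{proposition}
\begin{proof}
It suffices to bound $\|X\|/|Z(X)|$ when $X$ is stable. After a shift, $X$ is a module, say of phase $\psi$. By \eqref{eq:canonical}, each factor $G_i$ of its canonical filtration is a sum of copies of $E_i$ and $E_i[1]$.

Let $J=\{i:G_i\neq0\}$, with least element $i_0$ and greatest element $i_1$. The maps $G_{i_0}\to X$ and $X\to G_{i_1}$ are nonzero, since they induce isomorphisms on $\Hom^\bullet(-,F_{i_0})$ and $\Hom^\bullet(-,F_{i_1})$, respectively. Hence $\phi_{i_0}\leq\psi\leq\phi_{i_1}+1$. After rotating $Z$ and translating all phases, we may assume that $\psi=1$. Then $0\leq\phi_i\leq1$ for all $i\in J$.

Let $J_1,\ldots,J_r$ be the nonempty intersections of $J$ with the given intervals, in order. Let $s_b$ and $t_b$ be the smallest and largest of the $\phi_i$ with $i\in J_b$. By Lemmas~\ref{lem:heart} and~\ref{lem:rigid}, the $E_i$ with $i\in J_b$ are the simple objects of a heart $\HH_b$ in the category that they generate. The part of the canonical filtration indexed by $J_b$ has $\HH_b$-cohomology only in degrees $-1$ and $0$. So $X$ has a filtration with successive factors
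\[A_1[1],\ B_1,\ A_2[1],\ B_2,\ \ldots,\ A_r[1],\ B_r,\qquad A_b,B_b\in\HH_b\subseteq\Sl[s_b,t_b].\]

Cutting this filtration at any place gives a triangle $Y'\to Y\to X$, where $Y$ is built from the earlier factors and $Y'[1]$ from the later ones. Suppose that $Y\in\Sl[s,\infty)$ and $Y'\in\Sl(-\infty,t]$ with $s,t\in[0,1]$. Since $Y$ is an extension of $X$ by $Y'$ and $Y'$ is an extension of $Y$ by $X[-1]$, we obtain
\begin{equation}\label{eq:cut}
Y\in\Sl[s,1],\qquad Y'\in\Sl[0,t],\qquad Z(Y)-Z(Y')=Z(X).
\end{equation}
Put $R=|Z(X)|/\sin\pi\delta$. We consider two kinds of cuts.

\medskip
\noindent{\bf Case 1.} Cut just after $B_b$, and call the resulting objects $Y_b$ and $Y_b'$. For $1\leq b<r$, we may take $s=s_b$ and $t=t_{b+1}\leq s_b-\delta$. By \eqref{eq:cut}, the vectors $Z(Y_b)$ and $Z(Y_b')$ lie in sectors of the closed upper half-plane separated by an angle of at least $\pi\delta$. Their difference is $Z(X)$, so
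\[|Z(Y_b)|\leq R\quad\text{and}\quad|Z(Y_b')|\leq R.\]
These bounds also hold for the extreme cuts $b=0$ and $b=r$, where one of the two objects is zero.

\medskip
\noindent{\bf Case 2.} Cut between $A_b[1]$ and $B_b$. Now we may take $s=s_b$ and $t=t_b$. We have
\[Z(Y_{b-1})=Z(Y)+Z(A_b)\quad\text{and}\quad Z(Y_b')=Z(Y')+Z(B_b).\]
By \eqref{eq:cut}, the summands in the first equation lie in a sector of angle $\pi(1-s_b)$, and those in the second lie in a sector of angle $\pi t_b$. Since $t_b-s_b\leq\frac12$, one of these angles is at most $3\pi/4$. Two vectors in such a sector each have length at most $\sqrt2$ times the length of their sum. Hence $|Z(A_b)|$ or $|Z(B_b)|$ is at most $\sqrt2R$. Moreover, $Z(B_b)-Z(A_b)=Z(Y_b)-Z(Y_{b-1})$ has length at most $2R$. So both $|Z(A_b)|$ and $|Z(B_b)|$ are at most $4R$.

\medskip
The central charges of the simple objects of $\HH_b$ lie in a sector of angle $\pi/2$. Therefore the masses of the composition factors of $A_b$ sum to at most $4\sqrt2R<6R$, and likewise for $B_b$. Altogether, $X$ is an iterated extension of objects $E_i$ and $E_i[1]$ of total mass at most $12nR$. It follows that $\|X\|\leq12nR\max_i\|E_i\|/m_i$.
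\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
Apply Proposition~\ref{prop:factors}, and then apply Proposition~\ref{prop:support} to the partition of the indices by phase.
\end{proof}

\subsection{Deforming weighted chains}
Fix a complete exceptional sequence. Let $\Theta$ be the set of $(m,\phi)\in\RR^n_{>0}\times\RR^n$ that make it a weighted chain. This set is defined by weak and strict linear inequalities, so it is convex.

\begin{lemma}\label{lem:deform}
Let $(m(t),\phi(t))_{0\leq t\leq1}$ be a path in $\Theta$, and define $Z_t$ by $Z_t(E_i)=m_i(t)e^{\ii\pi\phi_i(t)}$. If $\sigma_0\in\Stab(Q)$ realizes $(m(0),\phi(0))$, then $Z_t$ lifts to a path $\sigma_t$ starting at $\sigma_0$, and $\sigma_t$ realizes $(m(t),\phi(t))$ for all $t$.
\end{lemma}
\begin{proof}
The classes of the $E_i$ form a basis of $\ZZ^n$, so $Z_t$ is well defined. Consider the set of $t$ such that the desired lift exists on $[0,t]$. It is open in $[0,1]$ by Proposition~\ref{prop:Bridgeland} and Lemma~\ref{lem:open}. We show that it is closed.

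Suppose the lift exists on $[0,t^*)$. Partition the indices according to the values $\phi_i(t^*)$. The parts are rigid intervals, and they satisfy the hypotheses of Proposition~\ref{prop:support}, with a fixed $\delta$, for all $t$ near $t^*$. Thus $C(\sigma_t)$ stays bounded, and the lift extends to $t^*$ by Lemma~\ref{lem:extend}. By continuity, each $E_i$ is $\sigma_{t^*}$-semistable of phase $\phi_i(t^*)$. By Lemma~\ref{lem:recognize}, each is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Proposition~\ref{prop:factors}, it remains to show that each point of $\Theta$ is realized by exactly one stability condition.

First take $m_i=1$ and $\phi_i=1-Ni$ for a large integer $N$. Then $\Hom^{\leq0}$ vanishes between distinct objects $E_i[Ni]$, so these are the simple objects of a heart $\HH$ in $\D$. Setting $\Sl(1)=\HH$ and $Z(E_i[Ni])=-1$ defines a stability condition that realizes this point. Any realization has this central charge and satisfies $\HH\subseteq\Sl(0,1]$, so it is the same one.

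Now join this point to any other point of $\Theta$ by a segment. Lemma~\ref{lem:deform} shows that the other endpoint is realized. If it had two realizations, then lifting the reversed segment from each would give two lifts of one path that end at the same point. Since $\sigma\mapsto Z$ is a local homeomorphism and $\Stab(Q)$ is Hausdorff, these lifts coincide.
\end{proof}

\section{Coordinates from Linear Stability}\label{sec:coordinates}

Suppose $\sigma$ realizes a weighted chain, and put $\beta_i=[F_i]$. The canonical filtration of $P_v$ contains $E_i$ exactly $[F_i]_v$ times, so $\Phi(\sigma)=(\alpha,p)$ is given by \eqref{eq:ap}. Define new masses $m_i^\flat$ and phases $\phi_i^\flat\in(0,1)$ by
\[m_i^\flat e^{\ii\pi\phi_i^\flat}=m_i(-\phi_i+\ii).\]
Since $\phi_i^\flat$ is a strictly increasing function of $\phi_i$, these numbers again define a weighted chain. Let $\sigma^\flat$ realize it. By Theorem~\ref{thm:classification}, the map $\sigma\mapsto\sigma^\flat$ is a bijection from $\Stab(Q)$ to its open subset
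\[\Stab^\flat=\{(Z,\Sl)\in\Stab(Q):\Lambda\in\Sl(0,1)\}.\]
Evaluating on the $P_v$ shows that the central charge of $\sigma^\flat$ is the linear stability function
\[Z_{\alpha,p}=-\theta_p+\ii\,\theta_\alpha.\]
Thus, to prove that $\Phi$ is a bijection onto $\Omega$, we must show two things. A point of $\Stab^\flat$ is determined by its central charge, and the central charges that occur are the $Z_{\alpha,p}$ with $(\alpha,p)\in\Omega$.

Let $\mathcal T_\alpha$ be the class of modules whose nonzero quotients all satisfy $\theta_\alpha<0$. Let $\mathcal F_\alpha$ be the class of modules whose submodules all satisfy $\theta_\alpha\geq0$.

\begin{lemma}\label{lem:injective}
Suppose $(Z_{\alpha,p},\Sl)\in\Stab^\flat$. Then $\Sl(0,1]$ is the extension closure of $\mathcal F_\alpha$ and $\mathcal T_\alpha[-1]$, and every stable module lies in $\mathcal F_\alpha$ or $\mathcal T_\alpha$. Moreover, $(\alpha,p)\in\Omega$.
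\end{lemma}
\begin{proof}
Every module is the cone of a map of projective modules, so $\md\Lambda\subseteq\Sl(0,2)$. By the standard criterion for one heart to be a tilt of another \cite[Lemma~1.1.2]{Po}, the classes
\[\mathcal T=\md\Lambda\cap\Sl(1,2)\quad\text{and}\quad\mathcal F=\md\Lambda\cap\Sl(0,1]\]
form a torsion pair, and $\Sl(0,1]$ is the extension closure of $\mathcal F$ and $\mathcal T[-1]$. The function $\theta_\alpha$ is negative on nonzero objects of $\mathcal T$ and nonnegative on $\mathcal F$. Hence $\mathcal T\subseteq\mathcal T_\alpha$ and $\mathcal F\subseteq\mathcal F_\alpha$. Since $\Hom(\mathcal T_\alpha,\mathcal F_\alpha)=0$, both containments are equalities. This proves the first two assertions.

We have $\alpha_v>0$ because $P_v\in\Sl(0,1)$. A nonzero $\alpha$-semistable module $M$ lies in $\mathcal F$ and has real central charge. So it has phase $1$, and $\theta_p(M)>0$. Thus $(\alpha,p)$ lies on no half-wall. The pairs coming from $\Stab^\flat$ form an open set, so they also avoid the closure of the union of the half-walls.
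\end{proof}

Let $\iota\in V$ be the vector with $\theta_\iota=\dim$. A point $(\alpha,p)$ of $\RR^n_{>0}\times\RR^n$ lies in $\Omega$ if and only if there is some $\epsilon>0$ such that
\begin{equation}\label{eq:Omega}
\theta_p(M)\geq\epsilon\dim M\quad\text{whenever $M$ is $\alpha'$-semistable and $\|\alpha'-\alpha\|<\epsilon$.}
\end{equation}
Indeed, if a neighborhood of $(\alpha,p)$ avoids all half-walls, then \eqref{eq:Omega} follows by considering the points $(\alpha',p-\epsilon\iota)$. Conversely, \eqref{eq:Omega} implies that $\theta_{p'}(M)>0$ for all such $M\neq0$ and all $p'$ in a fixed neighborhood of $p$. It follows that $\Omega_\alpha$ is convex and that a single $\epsilon$ works along any segment in $\Omega_\alpha$.

\begin{lemma}\label{lem:surjective}
For each $(\alpha,p)\in\Omega$, some point of $\Stab^\flat$ has central charge $Z_{\alpha,p}$.
\end{lemma}
\begin{proof}
Order the simple modules into a complete exceptional sequence. Give them the coordinates of $\alpha$ as masses, and give them strictly decreasing phases. Applying $\sigma\mapsto\sigma^\flat$ produces a point $\sigma_0\in\Stab^\flat$ with central charge $Z_{\alpha,p_0}$ for some $p_0\in\Omega_\alpha$. Put $p_t=(1-t)p_0+tp$ and $Z_t=Z_{\alpha,p_t}$. We will lift this path to $\Stab^\flat$. Since $\Stab^\flat$ is open, it suffices to extend a lift $\sigma_t$ from $[0,t^*)$ to $t^*$. Choose $\epsilon$ so that \eqref{eq:Omega} holds for every $p_t$.

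Let $X$ be a $\sigma_t$-stable module. Take its classical Harder--Narasimhan filtration in $\md\Lambda$ for the slope $\mu=\theta_\alpha/\dim$, with slopes increasing from submodules to quotients. Each factor $M$ is $(\alpha-\mu(M)\iota)$-semistable. By Lemma~\ref{lem:injective}, the numbers $\theta_\alpha(M)$ are either all nonnegative or all negative.

If $|\mu(M)|\,\|\iota\|<\epsilon$, then $\theta_{p_t}(M)\geq\epsilon\dim M$. Otherwise, $\dim M$ and $|\theta_{p_t}(M)|$ are bounded by a constant multiple of $|\theta_\alpha(M)|$. So there is a constant $\kappa\geq0$, independent of $t$ and $X$, such that
\[\epsilon\dim M\leq\theta_{p_t}(M)+\kappa|\theta_\alpha(M)|\]
for every factor $M$. Summing over the factors gives $\epsilon\dim X\leq(1+\kappa)|Z_t(X)|$. Hence $C(\sigma_t)$ is bounded, and Lemma~\ref{lem:extend} provides a limit $\sigma_{t^*}\in\Stab(Q)$.

The phases of $\Lambda$ for $\sigma_{t^*}$ lie in $[0,1]$. Suppose one of them is $1$. Then some $\sigma_{t^*}$-stable object $S$ of phase $1$ has a nonzero map to $\Lambda$. For $t$ slightly less than $t^*$, the object $S$ is still stable, and its phase is still $1$ because $\operatorname{Im}Z_t$ is constant. This contradicts $\sigma_t\in\Stab^\flat$. The phase $0$ is excluded in the same way, using a nonzero map $\Lambda\to S$. So $\sigma_{t^*}\in\Stab^\flat$.
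\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coordinates}]
By Lemmas~\ref{lem:injective} and~\ref{lem:surjective}, $\Phi$ is a bijection onto $\Omega$. Both spaces are manifolds of real dimension $2n$. By invariance of domain, it suffices to show that $\Phi$ is continuous.

Let $\sigma_\nu\to\sigma$. The numbers $C(\sigma_\nu)$ are bounded, and so are the masses $\sum_i m_i\dim F_i$ of $\Lambda$. Since $m_i\geq1/C(\sigma_\nu)$, the modules $F_i$ in the weighted chains of the $\sigma_\nu$ have bounded dimension. A module without self-extensions is determined by its dimension vector, so only finitely many exceptional sequences occur. Treating each separately, we may assume that the sequence does not depend on $\nu$.

By continuity, its dual objects are then $\sigma$-semistable with weakly decreasing phases. Thus the $\sigma$-stable factors of $P_v$ are those of the factors of its canonical filtration. Consequently, $\Phi(\sigma)$ is given by \eqref{eq:ap} with the limiting masses and phases, and $\Phi(\sigma_\nu)\to\Phi(\sigma)$.
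\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fan}]
We have seen that $\Omega_\alpha$ is convex. The phases of a weighted chain satisfy the inequalities that define the cone of its commutation class. Conversely, given phases that satisfy these inequalities, sort the exceptional sequence by decreasing phase, keeping the original order within ties. The result is a weighted chain. The partition now follows from Theorems~\ref{thm:classification} and~\ref{thm:coordinates}. It has at least one part because the class of simple modules is concordant with every $\alpha$.
\end{proof}

\section{Future Work}\label{sec:future}

\subsection{Biholomorphism types}
We have not determined $\Stab(Q)$ up to biholomorphism. It is $\CC^n$ in types $A$ and $\widetilde A$ \cite{HKK}, whereas it is the product of $\CC$ and a half-plane for wild quivers with two vertices \cite{DK2}. The functions $\log m_i+\ii\pi\phi_i$ are holomorphic coordinates on the interior of each of our cells. Can they be used to construct a nonconstant bounded plurisubharmonic function on $\Stab(Q)$ for every wild $Q$?

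\subsection{Other Coxeter groups}
Weighted chains can be defined in terms of roots alone, since the condition on equal phases says that the corresponding roots have nonnegative inner product. They therefore make sense for every Coxeter group of finite rank. Does \eqref{eq:ap} always map them bijectively onto an open subset of $V\times V$?

\begin{thebibliography}{99}

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley. Affine Mirkovi\'c--Vilonen polytopes. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 120, 2014.

\bibitem{Bayer} A.~Bayer. A short proof of the deformation property of Bridgeland stability conditions. \emph{Math. Ann.}, 375, 2019.

\bibitem{Bondal} A.~Bondal. Representations of associative algebras and coherent sheaves. \emph{Math. USSR-Izv.}, 34, 1990.

\bibitem{BK} A.~Bondal and M.~Kapranov. Representable functors, Serre functors, and mutations. \emph{Math. USSR-Izv.}, 35, 1990.

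\bibitem{BDW} T.~Brady, E.~Delucchi, and C.~Watt. Triangulating the permutahedron. arXiv:2607.07567, 2026.

\bibitem{Br} T.~Bridgeland. Stability conditions on triangulated categories. \emph{Ann. of Math.}, 166, 2007.

\bibitem{Br2} T.~Bridgeland. Scattering diagrams, Hall algebras and stability conditions. \emph{Algebr. Geom.}, 4, 2017.

\bibitem{BQS} T.~Bridgeland, Y.~Qiu, and T.~Sutherland. Stability conditions and the $A_2$ quiver. \emph{Adv. Math.}, 365, 2020.

\bibitem{BRT} A.~B. Buan, I.~Reiten, and H.~Thomas. From $m$-clusters to $m$-noncrossing partitions via exceptional sequences. \emph{Math. Z.}, 271, 2012.

\bibitem{CB} W.~Crawley-Boevey. Exceptional sequences of representations of quivers. In \emph{Representations of Algebras (Ottawa, 1992)}, CMS Conf. Proc. 14, 1993.

\bibitem{DSW} C.~Defant, M.~Sherman-Bennett, and N.~Williams. Permutahedron triangulations via total linear stability and the dual braid group. arXiv:2509.11497, 2025.

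\bibitem{Denef} F.~Denef. Supergravity flows and D-brane stability. \emph{J. High Energy Phys.}, 2000(08):050.

\bibitem{DK1} G.~Dimitrov and L.~Katzarkov. Bridgeland stability conditions on the acyclic triangular quiver. \emph{Adv. Math.}, 288, 2016.

\bibitem{DK2} G.~Dimitrov and L.~Katzarkov. Bridgeland stability conditions on wild Kronecker quivers. \emph{Adv. Math.}, 352, 2019.

\bibitem{Gendron} Q.~Gendron. Les strates ne poss\`edent pas de vari\'et\'es compl\`etes. \emph{C. R. Math. Acad. Sci. Paris}, 358, 2020.

\bibitem{HKK} F.~Haiden, L.~Katzarkov, and M.~Kontsevich. Flat surfaces and stability structures. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 126, 2017.

\bibitem{HLR} D.~Halpern-Leistner and A.-A. Robotis. Properties of deformed mass and phase functions. arXiv:2606.00396, 2026.

\bibitem{IS} K.~Igusa and R.~Schiffler. Exceptional sequences and clusters. \emph{J. Algebra}, 323, 2010.

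\bibitem{JP} M.~Jarnicki and P.~Pflug. \emph{Extension of Holomorphic Functions}. De Gruyter, 2000.

\bibitem{King} A.~King. Moduli of representations of finite-dimensional algebras. \emph{Quart. J. Math.}, 45, 1994.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman. Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry. In \emph{Homological Mirror Symmetry and Tropical Geometry}. Springer, 2014.

\bibitem{Ma} E.~Macr\`i. Stability conditions on curves. \emph{Math. Res. Lett.}, 14, 2007.

\bibitem{Oka} K.~Oka. Sur les fonctions analytiques de plusieurs variables I\kern0ptX: Domaines finis sans point critique int\'erieur. \emph{Japan. J. Math.}, 23, 1953.

\bibitem{Okada} S.~Okada. Stability manifold of $\mathbb P^1$. \emph{J. Algebraic Geom.}, 15, 2006.

\bibitem{OW} T.~Otani and D.~Wu. Stability conditions and algebraic hearts for acyclic quivers. arXiv:2510.08961, 2025.

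\bibitem{Po} A.~Polishchuk. Constant families of $t$-structures on derived categories of coherent sheaves. \emph{Mosc. Math. J.}, 7, 2007.

\bibitem{QW} Y.~Qiu and J.~Woolf. Contractible stability spaces and faithful braid group actions. \emph{Geom. Topol.}, 22, 2018.

\bibitem{QZ} Y.~Qiu and X.~Zhang. Contractibility and total semi-stability conditions of Euclidean quivers. arXiv:2501.16903, 2025.

\bibitem{Ringel} C.~M. Ringel. Representations of $K$-species and bimodules. \emph{J. Algebra}, 41, 1976.

\bibitem{SvR} D.~Stanley and A.-C. van Roosmalen. $t$-structures on hereditary categories. \emph{Math. Z.}, 293, 2019.

\bibitem{WZ} D.~Wu and N.~Zhang. The global dimension function on stability manifolds. arXiv:2608.28187, 2026.

\end{thebibliography}

\end{document}
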